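\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\title{Regularity of the free boundary in the plane for the fractional Alt--Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Alt--Phillips problem with exponent $0<\gamma<1$ for the fractional Laplacian of order $\sigma$. For $\gamma\le 2-2\sigma$, and so for every $\gamma$ when $\sigma\le\frac12$, we prove that minimizing cones in the plane are flat. It follows that planar free boundaries are $C^{1,\alpha}$ curves, and that in $\R^n$ the singular set has dimension at most $n-3$. We also show that singular minimizers exist in high dimensions for all $\sigma$ and $\gamma$.
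\end{abstract}

\section{Introduction}
This paper concerns the free boundary of non-negative minimizers of
\[ J(U)=\frac12\int y^{1-2\sigma}|\nabla U|^2\,dx\,dy+\int_{\{y=0\}}U^\gamma\,dx,\qquad 0<\sigma,\gamma<1, \]
where $(x,y)\in\R^n\times\R_+$. We write $u=U(\cdot,0)$. The free boundary $F(u)$ is the boundary of $\{u>0\}$ in $\R^n$. By the extension of Caffarelli and Silvestre \cite{CS}, $u$ satisfies $(-\Delta)^\sigma u=-cu^{\gamma-1}$ where it is positive. Yang \cite{Y} proved that $u$ leaves $F(u)$ at the exact rate
\[ \beta=\frac{2\sigma}{2-\gamma}. \]
We determine the regularity of $F(u)$ in the plane when $\beta\le1$, that is, when $\gamma\le2-2\sigma$. This includes every $\gamma$ for the half-Laplacian.

\begin{thm}\label{thm:main}
Let $\gamma\le2-2\sigma$, and let $U$ be a minimizer. Then $F(u)$ is locally a $C^{1,\alpha}$ hypersurface outside a relatively closed set $\Sigma$. The set $\Sigma$ is empty if $n\le2$, discrete if $n=3$, and of Hausdorff dimension at most $n-3$ if $n\ge4$.
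\end{thm}

A \emph{minimizing cone} is a non-zero global minimizer which is homogeneous of degree $\beta$. It is \emph{flat} if its trace is a multiple of $(x\cdot\nu)_+^\beta$. The main step is the following classification.

\begin{thm}\label{thm:cones}
If $n=2$ and $\gamma\le2-2\sigma$, every minimizing cone is flat.
\end{thm}

Singular points do occur in higher dimensions.

\begin{thm}\label{thm:radial}
Let $0<\sigma,\gamma<1$. A multiple of $|x|^\beta$ is the trace of a minimizing cone if $n$ is large, depending on $\sigma$ and $\gamma$. The same holds for $n=3$ if $(\sigma,\gamma)$ is close to $(1,1)$.
\end{thm}

Our proof of Theorem \ref{thm:cones} does not reach the range $\gamma>2-2\sigma$, and we leave that range open. The three-dimensional examples lie in it, so we do not claim that $n-3$ is optimal in Theorem \ref{thm:main}.

For the Laplacian, regularity of planar free boundaries is the theorem of Alt and Phillips \cite{AP}. Fern\'andez-Real \cite{FR} recently extended it to $\R^3$ for $\gamma\le\frac23$, and Savin and Yu \cite{SY} found radial minimizing cones in $\R^3$ for $\gamma$ near 1. Theorem \ref{thm:radial} is a fractional counterpart of their examples. The fractional problem with $\gamma=0$ was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS}. There, flat free boundaries are regular \cite{DR,DSS} and planar minimizing cones are flat \cite{DS,EKPSS}. For $\gamma>0$ the closest work is that of Wu \cite{Wu}, which gives a Weiss formula and treats flat free boundaries for small $\gamma$. We know of no earlier classification of planar cones for $0<\sigma,\gamma<1$.

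Neither of the known planar arguments applies here. In the local problem a planar cone solves an ODE, but for us it solves a nonlocal equation on the circle, in which different sectors interact. For $\gamma=0$ one translates the cone inside $B_R$ at a bounded cost in energy, an idea of Savin and Valdinoci \cite{SV}. For $\gamma>0$ that cost is $R^{2(\beta-\sigma)}$, which is unbounded.

We use stability instead, reduced to the circle in the manner of \cite{CJK,DPW,FRRO}. If a cone is not one-dimensional, its two derivatives form a double eigenvalue of the linearized operator, and stability places this eigenvalue close to the bottom of the spectrum. For a general potential this can happen, if the ground state concentrates in narrow wells. We exclude it in three steps. Since $u^\gamma$ is concave, the ground state is superharmonic on the positivity set, so it cannot concentrate on a long arc. Since the two eigenfunctions form a gradient, there are no short arcs. Finally, a trace inequality uses the multiplicity to give a contradiction.

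We also need regularity near flat points for all the exponents in Theorem \ref{thm:main}. We prove it in \S\ref{sec:flat} by adapting Simon's method for cylindrical tangent cones \cite{Si}.

\section{Preliminary considerations}
Here we fix notation, collect the known properties of minimizers, and treat cones on the line.

\subsection{Definitions and scaling}
Put $a=1-2\sigma$ and $\tau=\beta-\sigma$, so that $\beta\gamma=2\tau$ and $a+2\beta=1+2\tau$. Except in Theorem \ref{thm:radial}, we assume $\beta\le1$. Then
\begin{equation}\label{range}
0<\tau<\sigma,\qquad \tau\le1-\sigma,\qquad\text{and hence}\quad\tau<\tfrac12 .
\end{equation}
We write $X=(x,y)$, $B_r$ for a half-ball in $\R^{n+1}_+$, $B_r'$ for its flat face, and $\partial_y^aU=\lim_{y\to0}y^a\partial_yU$. We set $\|w\|_B^2=\int_By^aw^2$. Constants depend on $n,\sigma,\gamma$. A minimizer is compared with non-negative functions having the same values on the curved boundary. The rescalings $U_{\xi,r}(X)=r^{-\beta}U(\xi+rX)$ preserve minimizers.

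Since $\beta<2\sigma$, a cone is the Poisson extension of its trace. Let $U_\nu$ be the extension of $A(x\cdot\nu)_+^\beta$, where $A>0$ is fixed by $\partial_y^aU_\nu=\gamma u_\nu^{\gamma-1}$ on $\{x\cdot\nu>0\}$. Let $U_0=U_{e_n}$. It is stationary under domain variations, because the flux of its stress tensor through a tube of radius $\varrho$ about $\{x_n=y=0\}$ is $O(\varrho^{2\tau})$.

\subsection{Known properties of minimizers}\label{sec:known}
A minimizer solves $\nabla\cdot(y^a\nabla U)=0$ for $y>0$, and $\partial_y^aU=\gamma u^{\gamma-1}$ on $\{u>0\}$. There $u$ is smooth, with interior estimates. The even reflection of $U$ is a subsolution, so $\sup_{B_{1/2}}U\le C\|U\|_{B_1}$ and $J(U,B_{1/2})\le C(1+\|U\|_{B_1}^2)$. Bounded minimizers are uniformly H\"older continuous, by harmonic replacement. Their limits are minimizers, with local convergence of the energy. At $\xi\in F(u)$ we have $U\le C|X-\xi|^\beta$ and $\sup_{B'_r(\xi)}u\ge cr^\beta$ \cite{Y}. We use nondegeneracy in the following form.

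\begin{lem}\label{lem:clear}
If $U\le M$ in $B_1$ and $u\le\eps(M)$ in $B_1'$, then $u=0$ in $B'_{1/2}$.
\end{lem}
\begin{proof}
For $x_0\in B'_{1/2}$, the function $\Psi=4M\big(|x-x_0|^2+y^{2\sigma}+\frac n{1+a}(y^{2\sigma}-y^2)\big)$ solves the interior equation and is at least $M$ on the curved boundary of $B_{1/2}(x_0)$. A positive maximum of $U-\Psi$ would lie on $\{y=0,\ u>0\}$, and there $\gamma u^{\gamma-1}\le\partial_y^a\Psi\le CM$. This is impossible for small $\eps$, so $u(x_0)\le\Psi(x_0,0)=0$.
\end{proof}

For $0\in F(u)$, the Weiss energy
\[ W(r)=r^{-n-2\tau}J(U,B_r)-\frac\beta2r^{-n-2\tau-1}\int_{\partial B_r}y^aU^2 \]
satisfies \cite{We,Wu}
\begin{equation}\label{weiss}
W'(r)=r^{-n-2\tau-2}\int_{\partial B_r}y^a(X\cdot\nabla U-\beta U)^2 .
\end{equation}
The usual consequences follow. The density $\Theta(\xi)=W(0^+)$ is upper semicontinuous on $F(u)$, and blow-ups are minimizing cones. A blow-up of a cone at $\xi\ne0$ is invariant in the direction $\xi$, and an invariant cone comes from a minimizing cone in one dimension fewer. Dimension reduction \cite{Wh} gives:
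\begin{quote}
(D) If all minimizing cones over $\R^k$ are flat, the points of $F(u)$ with no flat blow-up form a set of dimension at most $n-k-1$, which is empty if $n\le k$.
\end{quote}
We write $\Theta_0$ for the density of $U_0$.

\subsection{Cones on the line}
\begin{lem}\label{lem:1d}
If $n=1$, every minimizing cone is flat.
\end{lem}
\begin{proof}
We use the translation argument of \cite{SV,DS}. Let $h=1$ in $B_R$, $h=0$ outside $B_{2R}$, and $|\nabla h|\le C/R$. Define $\tilde U$ by $\tilde U(X-h(X)e_1)=U(X)$. After a change of variables, the terms linear in $h$ cancel by stationarity, and
\[ J(\tilde U)-J(U)=\frac12\int y^a\frac{(\partial_1U)^2|\nabla h|^2}{1-\partial_1h}\le CR^{2\tau-1}\to0 . \]
The energies of $\min(U,\tilde U)$ and $\max(U,\tilde U)$ add up to $J(U)+J(\tilde U)$. Thus $J(\min(U,\tilde U))\le J(U)+o(1)$, and $\min(U,U(\cdot+e_1))$ is a minimizer in every ball. By the strong maximum principle, $U$ and $U(\cdot+e_1)$ are ordered. This excludes $u=A_+x_+^\beta+A_-x_-^\beta$ with both coefficients positive.
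\end{proof}

\section{Regularity near flat points}\label{sec:flat}
\begin{thm}\label{thm:flat}
There are $\bar\eps,\alpha>0$ with the following property. If $U$ is a minimizer in $B_1$ and $\|U-U_0\|_{B_1}\le\bar\eps$, then $F(u)\cap B'_{1/4}$ is a $C^{1,\alpha}$ graph, with $u>0$ above it and $u=0$ below it. At each of its points the blow-up is unique and flat.
\end{thm}

Call $\xi\in F(u)$ \emph{heavy} if $\Theta(\xi)\ge\Theta_0$. Write $x=(x',x_n)$, $z=(x_n,y)$ and $\varrho=|z|$, and call $\{\varrho=0\}$ the axis. Suppose $\|U-U_0\|_{B_1}$ is small. Then $U$ is uniformly close to $U_0$ in $B_{9/10}$. By Lemma \ref{lem:clear}, $u>0$ there for $x_n>\delta$ and $u=0$ for $x_n<-\delta$, with $\delta$ small. So each segment $\{x'\}\times[-\delta,\delta]$ with $|x'|<\frac34$ meets $F(u)$. By Lemma \ref{lem:1d} and (D), almost every such segment contains a heavy point. The heavy points form a closed set, so \emph{every such segment contains one}.

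The theorem rests on two lemmas.

\begin{lem}\label{lem:quad}
If $U$ is a minimizer in $B_1$ and $0$ is heavy, then
\[ \int_{B_{1/2}}y^a\frac{(X\cdot\nabla U-\beta U)^2}{|X|^{n+2\tau+2}}\le C\|U-U_0\|^2_{B_1}. \]
\end{lem}

\begin{lem}\label{lem:decay}
There are $\eps_0,r_0>0$ such that, if $0$ is heavy and $\eps=\|U-U_0\|_{B_1}\le\eps_0$, then
\begin{enumerate}
\item[(i)] $|\xi_n|\le C\eps$ for every heavy $\xi\in B'_{1/2}$;
\item[(ii)] $\|U_{0,r_0}-U_\nu\|_{B_1}\le\eps/2$ for some $\nu$ with $|\nu-e_n|\le C\eps$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
At each heavy $\xi\in B'_{1/2}$ we can iterate (ii). This gives $\nu(\xi)$ near $e_n$ with $\|U_{\xi,r}-U_{\nu(\xi)}\|_{B_1}\le\eta r^\alpha$ for $r\le\frac12$, where $\eta\to0$ as $\bar\eps\to0$. Applying (i) at each scale gives $|(\tilde\xi-\xi)\cdot\nu(\xi)|\le C\eta|\tilde\xi-\xi|^{1+\alpha}$ for heavy $\xi,\tilde\xi$. Hence the heavy points form a $C^{1,\alpha}$ graph. Consider a point at distance $t$ directly above or below a heavy point $\xi$. Since $U_{\xi,2t}$ is close to $U_0$, the function $u$ is positive near that point in the first case and vanishes near it in the second.
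\end{proof}

\subsection{A quadratic bound on the Weiss energy: Proof of Lemma \ref{lem:quad}}
Let $w=U-U_0$. We first show
\begin{equation}\label{whitney}
\int_{B_{3/4}}y^a\varrho^2|\nabla w|^2+\int_{B'_{3/4}\cap\{x_n<0\}}x_n^2u^\gamma\le C\|w\|_{B_1}^2 .
\end{equation}
Cover $B_{3/4}$, minus the axis, by Whitney cubes $Q$ whose side $\ell$ is comparable to their distance from the axis. Take enlargements $Q^*\subset B_1$ with bounded overlap, and fix a small $\delta$.

If $\|w\|_{Q^*}^2\ge\delta\ell^{n+2\tau+2}$, the energy bound of \S\ref{sec:known} gives
\[ \ell^2\big(J(U,Q)+J(U_0,Q)\big)\le C\big(\ell^{n+2\tau+2}+\|U\|^2_{Q^*}\big)\le C_\delta\|w\|_{Q^*}^2 . \]
Otherwise $\ell^{-\beta}w$ is uniformly small near $Q$. On $\{y=0\}$ near $Q$ we then have $u=w=0$ if $x_n<0$, and $|\partial_y^aw|\le C\ell^{-2\sigma}|w|$ if $x_n>0$. Caccioppoli's inequality gives $\ell^2\|\nabla w\|_Q^2\le C\|w\|_{Q^*}^2$. Summing over $Q$ proves \eqref{whitney}.

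Let $\zeta(|X|)$ be a non-increasing cutoff, equal to 1 in $B_{1/2}$ and supported in $B_{3/4}$. Choose it so that $\chi=-\zeta'/|X|$ satisfies $\chi^2\le C\zeta$. Let $dJ$ denote the energy measure of $U$. Add the domain variation along $\zeta\,(0,z)$ to $\beta$ times the variation $U\to(1+t\zeta)U$. The result is
\[ (1+2\tau)\int\zeta\,dJ+\int y^a\zeta|\nabla_{x'}U|^2=\int\chi\varrho^2\,dJ-\int y^a\chi\,(z\cdot\nabla U-\beta U)(X\cdot\nabla U). \]
In terms of $W$ this reads
\begin{equation}\label{G}
(1+2\tau)\int_0^1|\zeta'|r^{n+2\tau}W(r)\,dr+\int y^a\zeta|\nabla_{x'}U|^2=\mathcal G(U),
\end{equation}
where
\[ \mathcal G(U)=\int\chi\varrho^2\,dJ-\int y^a\chi\Big[(z\cdot\nabla U-\beta U)(X\cdot\nabla U)+\frac{\beta(1+2\tau)}2U^2\Big]. \]
The same identity holds for $U_0$, with $W\equiv\Theta_0$.

Expand $\mathcal G(U)-\mathcal G(U_0)$, using $z\cdot\nabla U_0=X\cdot\nabla U_0=\beta U_0$. The bulk terms linear in $w$ are
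\[ \int y^a\chi\big[\varrho^2\nabla U_0\cdot\nabla w-\beta U_0(z\cdot\nabla w-\beta w)-\beta(1+2\tau)U_0w\big]=-\int_{\{y=0\}}\chi x_n^2\,w\,\partial_y^aU_0 , \]
by integration by parts and $a+2\beta=1+2\tau$. The total contribution of $\{y=0\}$ is therefore $\int\chi x_n^2(u^\gamma-u_0^\gamma-w\,\partial_y^aU_0)$. The last factor is non-positive for $x_n>0$ by concavity, and at most $u^\gamma$ for $x_n<0$. The quadratic terms are at most
\[ \int y^a\zeta|\nabla_{x'}U|^2+C\int_{B_{3/4}}y^a(\varrho^2|\nabla w|^2+w^2). \]
Now \eqref{whitney}, \eqref{G} and the monotonicity of $W$ give $W(\frac12)-\Theta_0\le C\|w\|_{B_1}^2$. Since $W(0^+)\ge\Theta_0$, the lemma follows from \eqref{weiss}. \qed

\subsection{Decay of the excess: Proof of Lemma \ref{lem:decay}}
Let $\xi\in B'_{1/2}$ be heavy and put $U_0^\xi=U_0(\cdot-\xi)$. Since $\|\partial_nU_0\|_{B_2}<\infty$, we have $\|U-U_0^\xi\|_{B_1}\le\eps+C|\xi_n|$. Lemma \ref{lem:quad}, centered at $\xi$, bounds $\int_0^{1/4}r\|\partial_rU_{\xi,r}\|^2_{\partial B_1}dr$ by $C(\eps+|\xi_n|)^2$. Integrating in $r$ gives
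\begin{equation}\label{nonconc}
\|U-U_0^\xi\|^2_{B_r(\xi)}\le C(\eps+|\xi_n|)^2r^{n+2\tau+2}\log\frac1r,\qquad r\le\tfrac14 .
\end{equation}
On the other hand, $\|U_0-U_0^\xi\|^2_{B_r(\xi)}$ is comparable to $\xi_n^2r^{n+2\tau}$ when $|\xi_n|\le r$. Fixing $r$ small, and then $\eps_0$, proves (i).

For (ii) it suffices to consider a sequence $U_k$ with $0<\eps_k\to0$. Along a subsequence, $w_k=(U_k-U_0)/\eps_k$ converges away from the axis to a solution $w$ of
\begin{equation}\label{linear}
\nabla\cdot(y^a\nabla w)=0,\qquad w(x,0)=0\ \ (x_n<0),\qquad \partial_y^aw=-c\,x_n^{-2\sigma}w\ \ (x_n>0).
\end{equation}
Cover $B_{1/4}\cap\{\varrho<r\}$ by $Cr^{1-n}$ balls of radius $3r$ centered at heavy points. By (i) and \eqref{nonconc}, the integral of $y^aw_k^2$ over this set is at most $Cr^{1+2\tau}$ for large $k$. Hence $\|w_k-w\|_{B_{1/4}}\to0$.

Next pass to the limit in \eqref{nonconc} at heavy points over a given $x'$ with $|x'|\le\frac13$. We obtain numbers $b(x')$, with $|b|\le C$ and $b(0)=0$, such that
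\[ \|w+b(x')\partial_nU_0\|^2_{B_r((x',0))}\le Cr^{n+2\tau+2}\log\frac1r . \]
The function $\partial_nU_0$ also solves \eqref{linear}. By local estimates, for $\varrho\le\frac1{10}$,
\begin{equation}\label{pointwise}
|w+b(x')\partial_nU_0|\le C\varrho^\beta\sqrt{\log(1/\varrho)}\qquad\text{in the ball of radius $\varrho/2$ about }(x',z).
\end{equation}

In polar coordinates $z=\varrho(\cos\omega,\sin\omega)$, problem \eqref{linear} becomes
\[ \Delta_{x'}w+w_{\varrho\varrho}+\frac{1+a}\varrho w_\varrho=\varrho^{-2}\mathcal Aw . \]
Here $\mathcal A$ is a Sturm--Liouville operator on $(0,\pi)$ with weight $\sin^a\omega$, a Robin condition at $0$ and a Dirichlet condition at $\pi$. The angular part of $\partial_nU_0$ is positive, so it is the first eigenfunction. The second eigenvalue is at least the first one for Dirichlet conditions at both ends. That eigenvalue is $2\sigma$, with eigenfunction $\sin^{2\sigma}\omega$. Split $w=v(x',\varrho)\,\partial_nU_0+w^\perp$ orthogonally on each half-circle.

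The function $v$ solves $\nabla\cdot(\varrho^{2\tau}\nabla v)=0$. By \eqref{pointwise}, it is bounded, $v(0)=0$, and $|\nabla v|\le C\sqrt{\log(1/\varrho)}$. So its even reflection is a weak solution across $\varrho=0$. The estimates for even solutions \cite{CSS} give $\ell\in\R^{n-1}$, $|\ell|\le C$, with $|v-\ell\cdot x'|\le C(|x'|^2+\varrho^2)$.

The weighted $L^2$ norm $Y(x',\varrho)$ of $w^\perp$ over $\omega\in(0,\pi)$ is bounded, by \eqref{pointwise}. It is a subsolution for the operator
\[ \Delta_{x'}+\partial_\varrho^2+\frac{1+a}\varrho\partial_\varrho-\frac{2\sigma}{\varrho^2}, \]
which sends $\varrho^p$ to $(p+1)(p-2\sigma)\varrho^{p-2}$. Fix $\beta<p<2\sigma$. Compare $Y$ with the supersolutions $C(C'\varrho^p+|x'-x_0'|^2)+\delta\varrho^{-1}$, and let $\delta\to0$. This gives $Y\le C\varrho^p$ for $|x'|\le\frac18$. Altogether,
\[ \|w-(\ell\cdot x')\partial_nU_0\|^2_{B_r}\le Cr^{n+2\tau+2}\,r^{2(p-\beta)} . \]
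Let $\nu_k$ be the unit vector along $(\eps_k\ell,1)$. Then $U_{\nu_k}=U_0+\eps_k(\ell\cdot x')\partial_nU_0+o(\eps_k)$ in $\|\cdot\|_{B_1}$. If $r_0$ is chosen with $Cr_0^{2(p-\beta)}<\frac14$, then (ii) holds for large $k$. \qed

\section{Cones in the plane}
In this section $n=2$ and $u=r^\beta g(\theta)$ is the trace of a minimizing cone. By Lemma \ref{lem:1d}, it is enough to show that $u$ depends on one variable. We assume that it does not.

By Lemma \ref{lem:1d}, Theorem \ref{thm:flat} applies at every point of $F(u)\setminus\{0\}$. So $\Omega=\{g>0\}$ is either the whole circle or a finite union of open arcs with disjoint closures. Let $d$ be the distance to $\partial\Omega$, with $d=1$ if $\partial\Omega$ is empty. The rescalings at each endpoint converge to a flat cone, and interior estimates give
\begin{equation}\label{edge}
|g^{(j)}|\le Cd^{\beta-j}\quad(j\le3),\qquad |g'|\ge cd^{\beta-1}\quad\text{near }\partial\Omega .
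\end{equation}
Write $\nabla u=r^{\beta-1}G(\theta)$, so that $G=\beta g\,e_r+g'e_\theta$, and put $G_e=G\cdot e$.

For $|\theta|\le\pi$ and $|\lambda|<1+\sigma$, set
\[ s=|\sin\tfrac\theta2|,\qquad q=\cos^2\tfrac\theta2,\qquad D=\sinh^2\tfrac t2+s^2, \]
\[ k_\lambda(\theta)=\int_\R\cosh(\lambda t)D^{-1-\sigma}dt,\qquad H(\theta)=\int_\R D^{-\sigma}dt . \]
In double integrals, $f_*$ denotes the value of $f$ at the second variable, and kernels are evaluated at the difference of the variables. Since $|1-e^{t+i\theta}|^2=4e^tD$, the fractional Laplacian of $r^{\sigma-1+\lambda}f(\theta)$ is a fixed positive multiple of $r^{\lambda-1-\sigma}M_\lambda f$, where
\[ M_\lambda f=\mathrm{p.v.}\iint\big(\cosh((1-\sigma)t)\,f-\cosh(\lambda t)\,f_*\big)D^{-1-\sigma}\,dt\,d\theta_* . \]
In particular $M_0f-M_\lambda f=(k_\lambda-k_0)*f$. Stability concerns $M_0$, while $\nabla u$ has the homogeneity of $M_\tau$. The kernel that separates them is
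\[ N=k_\tau-k_0>0,\qquad N_0=N-N(\pi)\ge0 . \]
The kernels $k_\lambda$, $H$ and $N$ decrease on $(0,\pi]$. We also fix the constants
\[ \kappa=k_0(\pi),\qquad m=\min(1,2\sigma),\qquad\mu=0.86\,m\kappa . \]

The proof of Theorem \ref{thm:cones} uses three lemmas. The first contains all that we need from minimality.

\begin{lem}[A positive supersolution]\label{lem:ground}
There is a probability density $\phi$ on the circle, positive a.e.\ in $\Omega$ and zero outside, with the following properties.
\begin{enumerate}
\item[(a)] $M_0\phi\ge0$ in $\Omega$, in the sense of distributions.
\item[(b)] There is a two-dimensional space of functions $v\in L^2(\phi\,d\theta)$ with $\int v\phi=0$ and
\[ \frac12\iint(v-v_*)^2k_0\,\phi\phi_*\le\iint vv_*N\,\phi\phi_* . \]
\item[(c)] The vector $v=G/\phi$ lies in $L^2(\phi\,d\theta)$, and for each component $S$ of $\Omega$,
\[ \frac12\iint_{S\times S}|v-v_*|^2k_0\,\phi\phi_*\le\iint_{S\times S}v\cdot v_*\,N\,\phi\phi_* . \]
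\end{enumerate}
\end{lem}

\begin{lem}[Supersolutions do not concentrate]\label{lem:spread}
If $I\subset\Omega$ is an arc of length $\omega\le\frac35$, then on the whole circle
\[ N_0*(\phi\chi_I)\le\frac{9m\kappa}{5\omega}\int_I\phi . \]
\end{lem}

The third is a list of elementary inequalities, proved in Appendix \ref{ap:kernel}.

\begin{lem}\label{lem:kernel}
Under \eqref{range}, the following hold.
\begin{enumerate}
\item[(K1)] $k_0\ge\kappa s^{-1-2\sigma}$ and $k_0>\mu(1+2q)$.
\item[(K2)] $N\le\frac{\tau^2}\sigma H$, $N_0\le\frac{\tau^2}\sigma(H-H(\pi))$, $N(\pi)\le\kappa$, and $H\le C(1+|\log s|+s^{1-2\sigma})$.
\item[(K3)] $N_0\le2.4\,m\kappa\,q$ for $|\theta|\ge\frac1{10}$.
\item[(K4)] If $\omega\le\frac35$ and $\bar H$ is the average of $H$ over $(0,\frac\omega2)$, then
\[ \frac{\tau^2}\sigma\left(\frac{2\bar H-H(\omega)}{1-\sigma^2\omega^2/6}-H(\pi)\right)\le\frac{9m\kappa}{5\omega}. \]
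\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Given a bounded even kernel $R$, put $Z=k_0-|k_\tau-R|$. For scalars or vectors $v,v_*$,
\[ \tfrac12|v-v_*|^2k_0-v\cdot v_*(N-R)=\tfrac12(|v|^2+|v_*|^2)k_0-v\cdot v_*(k_\tau-R)\ge\tfrac12(|v|^2+|v_*|^2)Z . \]
Therefore the inequality in (b) implies
\begin{equation}\label{ZR}
\int|v|^2\,(Z*\phi)\,\phi\le\iint v\cdot v_*\,R\,\phi\phi_* ,
\end{equation}
and the one in (c) implies the same with $\phi\chi_S$ in place of $\phi$.

\medskip\noindent\textit{Step 1: every component of $\Omega$ is longer than $\frac35$.} Suppose $S$ has length $\omega\le\frac35$. Take the constant $R=k_0(\omega)+N(\pi)$. On $S\times S$ we have $R\le k_\tau$, so $Z=k_0(\omega)-N_0$. Since $g$ vanishes at the ends of $S$, integration by parts gives $\int_SG=(\beta+1)\int_Sg\,e_r$. Thus
\[ \Big|\int_SG\Big|\le2\omega\max_Sg\le\omega\int_S|g'|\le\omega\Big(\int_S|v|^2\phi\int_S\phi\Big)^{1/2},\qquad v=G/\phi . \]
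From \eqref{ZR} and Lemma \ref{lem:spread} we get
\[ k_0(\omega)-\frac{9m\kappa}{5\omega}\le\omega^2\big(k_0(\omega)+\kappa\big). \]
By (K1), $k_0(\omega)\ge\frac{2\kappa}\omega(\frac{10}3)^{2\sigma}\ge\frac{2\kappa}\omega(1+m)$. Hence $1.28(1+m)\le1.8m+0.216$, which is false for $m\le1$.

\medskip\noindent\textit{Step 2: a pointwise bound.} Now take
\[ R=N(\pi)+\mu(1+4q)=N(\pi)+3\mu+2\mu\cos\theta . \]
We claim that $Z*\phi>\mu$ everywhere. We have
\[ Z-\mu=\min\big\{4\mu q-N_0,\ \ 2k_0+N_0-2\mu(1+2q)\big\}. \]
By (K1) and (K3), this is positive for $\frac1{10}\le|\theta|<\pi$. For $|\theta|\le0.7$, (K1) gives $k_0\ge2.8(1+m)\kappa\ge5\mu$. So $R\le k_\tau$ there, and
\begin{equation}\label{near}
Z-\mu=4\mu q-N_0\ge3.44\cos^2(0.35)\,m\kappa-N_0\ge3.03\,m\kappa-N_0 .
\end{equation}
Fix $\theta_0$. By Step 1, the set $\Omega\cap\{|\theta-\theta_0|<\frac1{10}\}$ has at most two components. They can be enlarged to disjoint arcs $I\subset\Omega$ of length $\frac35$, which lie within distance $0.7$ of $\theta_0$. By \eqref{near} and Lemma \ref{lem:spread}, each such arc contributes at least $0.03\,m\kappa\int_I\phi$ to $((Z-\mu)*\phi)(\theta_0)$. On the rest of $\Omega$ the integrand is positive almost everywhere. This proves the claim.

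\medskip\noindent\textit{Step 3: the trace.} Let $v_1,v_2$ be a basis of the space in (b), orthonormal in $L^2(\phi\,d\theta)$. Sum \eqref{ZR} over this basis. The constant part of $R$ contributes nothing, because $\int v_i\phi=0$. By Step 2 and Bessel's inequality,
\[ 2\mu<2\mu\sum_{i=1}^2\left[\Big(\int v_i\cos\theta\,\phi\Big)^2+\Big(\int v_i\sin\theta\,\phi\Big)^2\right]\le2\mu\int(\cos^2\theta+\sin^2\theta)\,\phi=2\mu . \]
This contradiction proves the theorem.
\end{proof}

\subsection{The positive supersolution: Proof of Lemma \ref{lem:ground}}
Let $\cL w=\mathrm{p.v.}\int(w-w_*)K$, with $K=c|x|^{-2-2\sigma}$ normalized so that $\cL u=-\partial_y^aU$. The linearized operator on $\{u>0\}$ is $L=\cL-\gamma(1-\gamma)u^{\gamma-2}$. On $r^{\sigma-1+\lambda}f$ it acts as a positive multiple of $r^{\lambda-1-\sigma}(M_\lambda-V)f$, where $V=c\,g^{\gamma-2}$ is \emph{positive}. Differentiating the equation for $u$ gives
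\begin{equation}\label{jacobi}
(M_\tau-V)G_e=0\quad\text{in }\Omega .
\end{equation}

\subsubsection{The quadratic form}
Let $\nu_j$ be the inner normal to $\{u>0\}$ along the ray through the $j$th endpoint of $\Omega$. Choose $\psi$ smooth and positive in $\Omega$, zero outside, and equal to $G_{\nu_j}$ near the $j$th endpoint. Then $\psi$ is comparable to $d^{\beta-1}$. Since $\beta>2\sigma-1$, (K2) shows that $H*\psi$ and $N*\psi$ are bounded. By \eqref{jacobi}, $P=(M_0-V)\psi$ is bounded in $\Omega$.

Call $f=\psi\zeta$ \emph{admissible} if $\zeta$ is smooth in $\Omega$ and $|\zeta'|+d|\zeta''|$ is bounded. By \eqref{edge}, $G_e$ and $G_e\chi_S$ are admissible. For admissible $f$,
\[ (M_0-V)f=P\zeta+\mathrm{p.v.}\int(\zeta-\zeta_*)\psi_*k_0 . \]
The truncations of this principal value are uniformly $O(d^{\beta-2\sigma})$, and $\psi\,d^{\beta-2\sigma}\le Cd^{2\tau-1}$ is integrable. So we may symmetrize:
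\begin{equation}\label{Q}
Q(f,\tilde f):=\int_\Omega\tilde f\,(M_0-V)f=\frac12\iint(\zeta-\zeta_*)(\tilde\zeta-\tilde\zeta_*)k_0\,\psi\psi_*+\int P\psi\zeta\tilde\zeta .
\end{equation}
Put $\cN(f,\tilde f)=\iint f\tilde f_*N$, and write $Q(f)$, $\cN(f)$ for the values on the diagonal. By \eqref{jacobi},
\begin{equation}\label{QG}
Q(G_e,\cdot)=\cN(G_e,\cdot).
\end{equation}

\subsubsection{Stability}
We show that $Q(f)\ge0$ when $\zeta$ is constant near each endpoint. Let $w\in H^\sigma$ be bounded and compactly supported, with $u+w\ge0$. Add to $U$ the extension of $w$, cut off at radius $\rho$, and take the positive part. The cutoff error is $O(\rho^{\beta-2\sigma})$, so minimality gives
\[ \Delta J(w):=\langle\cL u,w\rangle+\tfrac12\langle\cL w,w\rangle+\int\big((u+w)^\gamma-u^\gamma\big)\ge0 . \]

Let $h\in C_c^\infty(\R^2\setminus\{0\})$ and $|\nu|=1$, and define $u_\eps(x-\eps h(x)\nu)=u(x)$. Suppose for the moment that $u$ has been cut off far from the support of $h$. A change of variables gives
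\begin{align*}
\Delta J(u_\eps-u)={}&\frac14\iint(u-u_*)^2\Big[K\big(x-x_*-\eps(h-h_*)\nu\big)(1-\eps\partial_\nu h)(1-\eps\partial_\nu h)_*-K\Big]\\
&-\eps\int u^\gamma\partial_\nu h .
\end{align*}
The coefficient of $\eps^2$ in the bracket is $-\frac12\partial_\nu\partial_{\nu_*}\big[K(h-h_*)^2\big]$, where the two derivatives act on $x$ and $x_*$. After two integrations by parts, the coefficient of $\eps^2$ in $\Delta J$ is
\begin{equation}\label{second}
\frac14\iint\partial_\nu u\,(\partial_\nu u)_*\,(h-h_*)^2K .
\end{equation}
To justify this, mollify $u$. The first expression converges because $u\in H^\sigma$. The second converges by dominated convergence, since $|\nabla u|\le C\,\mathrm{dist}(x,F(u))^{\beta-1}$, the mollifications obey the same bound, and $\beta>2\sigma-1$. Cutting off $u$ changes $\Delta J$ by the integral of $u_\eps-u$ against a function that tends to zero smoothly as the cutoff recedes. So \eqref{second} is also the coefficient for $u$ itself. The coefficient of $\eps$ vanishes by minimality.

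Since $L\partial_\nu u=0$ in $\{u>0\}$, the symmetrization used for \eqref{Q} identifies \eqref{second} with $\frac12\int_{\{u>0\}}\Psi L\Psi$, where $\Psi=h\,\partial_\nu u$. Now let
\[ \Psi=\sum_jh_j\,\partial_{\nu_j}u+w_0, \]
where the $h_j$ have disjoint supports and $w_0\in C_c^\infty(\{u>0\})$. Use the perturbation $\sum_j(u_{j,\eps}-u)+\eps w_0$. The quotients $(u_{j,\eps}-u)/\eps$ converge to $h_j\partial_{\nu_j}u$ in $L^1$, and uniformly on the support of $w_0$. Thus the cross terms converge, and $\Delta J=\frac{\eps^2}2\int\Psi L\Psi+o(\eps^2)$. We conclude that $\int_{\{u>0\}}\Psi L\Psi\ge0$.

Take $\Psi=\eta\Phi$, with $\Phi=r^{\sigma-1}f$, $\eta=\eta_0(T^{-1}\log r)$ and $\eta_0\in C_c^\infty(\R)$. This has the required form, and
\[ 0\le\int_{\{u>0\}}\eta^2\Phi L\Phi+\frac12\iint\Phi\Phi_*(\eta-\eta_*)^2K=cT\,Q(f)\int\eta_0^2+O(T^{-1}). \]
Here we used $\int t^2D^{-1-\sigma}dt\le CH$ and the boundedness of $H*\psi$. Letting $T\to\infty$ gives $Q(f)\ge0$.

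\subsubsection{The ground state}
Let $E(\zeta)$ be the first term on the right of \eqref{Q}, with $\tilde\zeta=\zeta$. Let $\cH$ be the completion of the admissible functions under the norm $(E(\zeta)+\int\psi\zeta^2)^{1/2}$. It is stable under Lipschitz truncations of $\zeta$. Functions with $\zeta$ constant near the endpoints are dense, by dominated convergence. Hence $Q\ge0$ on $\cH$.

The map $f\mapsto\zeta$ is compact from $\cH$ to $L^2(\psi\,d\theta)$. Away from the endpoints this is Rellich's theorem. Near an endpoint, we compare points with $d<\delta$ to points with $\delta<d<2\delta$ and obtain
\[ \int_{\{d<\delta\}}\psi\zeta^2\le C\delta^{1+2\sigma-\beta}E(\zeta)+C_\delta\int_{\{\delta<d<2\delta\}}\zeta^2 . \]
The form $\cN$ is continuous on $L^2(\psi\,d\theta)$, and $\cN(f)\ge N(\pi)(\int f)^2$ for $f\ge0$. It follows that
\[ \lambda=\inf\{Q(f):f\in\cH,\ f\ge0,\ \cN(f)=1\}\ge0 \]
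is attained. Let $\phi$ be a minimizer, rescaled so that $\int\phi=1$. For every $f\in\cH$ we have $Q(f)\ge Q(|f|)\ge\lambda\cN(|f|)\ge\lambda\cN(f)$. Therefore
\begin{equation}\label{EL}
Q(\phi,\cdot)=\lambda\cN(\phi,\cdot).
\end{equation}
So $M_0\phi=V\phi+\lambda N*\phi\ge0$ in $\Omega$. This is (a), and $\phi>0$ in $\Omega$ by the strong maximum principle.

Some $G_e$ changes sign. Otherwise the closed sets $\{e:G_e\ge0\}$ and $\{e:G_e\le0\}$ would cover the circle of directions. They would then intersect, and $u$ would depend on one variable. For a sign-changing $G_e$,
\[ Q(|G_e|)<Q(G_e)=\cN(G_e)\le\cN(|G_e|), \]
so $\lambda<1$. Comparing \eqref{QG} with \eqref{EL} now gives
\begin{equation}\label{orth}
\cN(\phi,G_e)=0\quad\text{for every }e .
\end{equation}

Next we use the ground state representation, as in \cite{FLS}. For admissible $f=\psi\zeta$,
\begin{equation}\label{picone}
\cE(f/\phi)\le Q(f),\qquad\text{where}\quad\cE(v)=\frac12\iint(v-v_*)^2k_0\,\phi\phi_* .
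\end{equation}
Indeed, put $p=\phi/\psi+\delta$ and test \eqref{EL} with $\psi\zeta^2/p$. The right side is non-negative, and
\[ (\zeta-\zeta_*)^2-(p-p_*)\Big(\frac{\zeta^2}p-\frac{\zeta_*^2}{p_*}\Big)=pp_*\Big(\frac\zeta p-\frac{\zeta_*}{p_*}\Big)^2 . \]
Fatou's lemma gives \eqref{picone} as $\delta\to0$. Since $k_0\ge\kappa$, it also follows that $f/\phi\in L^2(\phi\,d\theta)$.

For (b), take $v=G_e/\phi-t$ with $t=\int G_e$. By \eqref{picone}, \eqref{QG} and \eqref{orth},
\[ \cE(v)\le\cN(G_e)\le\cN(G_e-t\phi)=\cN(v\phi). \]
If $v=0$, then \eqref{orth} forces $t=0$ and $G_e=0$. So the linear map $e\mapsto v$ is injective on $\R^2$, which proves (b).

For (c), apply \eqref{picone} to $G_e\chi_S$ and sum over $e=e_1,e_2$. By \eqref{jacobi},
\[ \sum_eQ(G_e\chi_S)=\sum_e\cN(G_e\chi_S)+\int_SG\cdot\big(k_\tau*(G\chi_{\Omega\setminus S})\big). \]
It remains to show that the last term is non-positive. Let $u_2$ be the part of $u$ outside the sector over $S$, and let $\Pi=K*u_2$. In that sector $\Pi$ is non-negative, subharmonic, homogeneous of degree $\beta-2\sigma$, and smooth up to the sides. The last term is a positive multiple of
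\[ \int_SG\cdot\nabla\Pi=\int_S\big(\beta(\beta-2\sigma)g\Pi+g'\Pi_\theta\big)=-\int_Sg\,\big(\Delta\Pi+2\tau(2\sigma-\beta)\Pi\big)\le0 . \]
This proves (c). \qed

\subsection{Supersolutions do not concentrate: Proof of Lemma \ref{lem:spread}}
Let $f=\phi\chi_I/\int_I\phi$ and $T=H*f$. Removing the part of $\phi$ outside $I$ increases $M_0\phi$ in $I$, so $M_0f\ge0$ in $I$. The key point is that $T$ is almost concave there.

In the plane, $\Delta(|x|^{-2\sigma}*w)=-4\sigma^2\,\mathrm{p.v.}\int(w-w_*)|x-x_*|^{-2-2\sigma}dx_*$. For $w=r^{\sigma-2}f$ we have $|x|^{-2\sigma}*w=4^{-\sigma}r^{-\sigma}T$, and the identity becomes
\[ T''+\sigma^2T=-\sigma^2M_1f=-\sigma^2M_0f+\sigma^2(k_1-k_0)*f . \]
This holds for smooth $f$, and hence for $f\in L^1$ in the sense of distributions. Since $\cosh t-1\le2D$, we have $k_1-k_0\le2H$. Thus
\[ T''\le\sigma^2T\quad\text{in }I . \]
In particular $T$ is an integrable concave function plus a $C^1$ function, so $M=\operatorname{ess\,sup}_IT$ is finite.

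Identify $I$ with $(0,\omega)$. The function
\[ T-H(\omega)+\tfrac12\sigma^2M\,\theta(\omega-\theta) \]
is concave and non-negative on $I$, so it is at most twice its average. Since $H$ is even and decreasing, the average of $T$ over $I$ is at most $\bar H$. Therefore $M-H(\omega)\le2(\bar H-H(\omega))+\sigma^2\omega^2M/6$, that is,
\[ M\le\frac{2\bar H-H(\omega)}{1-\sigma^2\omega^2/6}. \]
By lower semicontinuity, $T\le M$ on $\bar I$. At a point outside $I$, the value of $T$ is at most its value at the nearer endpoint. So $T\le M$ everywhere, and (K2) and (K4) finish the proof. \qed

\section{The singular set}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the set of points of $F(u)$ with no flat blow-up. By Theorem \ref{thm:flat}, $\Sigma$ is relatively closed and $F(u)\setminus\Sigma$ is locally a $C^{1,\alpha}$ hypersurface. Lemma \ref{lem:1d}, Theorem \ref{thm:cones} and (D) give the claims for $n\le2$ and the dimension bound.

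Let $n=3$, and suppose that distinct points $\xi_k\in\Sigma$ converge to $\xi\in\Sigma$. Blow up at $\xi$ with radii $|\xi_k-\xi|$. Along a subsequence, the rescaled points converge to a free boundary point of the limiting cone, lying on the unit sphere. The blow-ups of the cone at that point are invariant along a line, so they are flat by Theorem \ref{thm:cones}. Theorem \ref{thm:flat} then shows that $\xi_k\notin\Sigma$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Let $n\ge3$, and write $\partial_y^aU=-d_\sigma(-\Delta)^\sigma u$ for Poisson extensions. The formula for the fractional Laplacian of a power gives $(-\Delta)^\sigma|x|^\beta=-c_\beta|x|^{\beta-2\sigma}$, where
\[ (1-\gamma)c_\beta=4^\sigma\,\frac{\Gamma(\frac{n+\beta}2)\,\Gamma(1+\sigma-\frac\beta2)}{\Gamma(\frac{n+\beta}2-\sigma)\,\Gamma(1-\frac\beta2)}>0 . \]
Choose the multiple $u$ of $|x|^\beta$ with $\gamma u^{\gamma-2}=d_\sigma c_\beta|x|^{-2\sigma}$. Its extension $U$ satisfies $\partial_y^aU=\gamma u^{\gamma-1}$. Convexity of $t^{\gamma-1}$ gives
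\[ t^\gamma-1-\gamma(t-1)\ge-(1-\gamma)(t-1)^2,\qquad t\ge0 . \]
Let $w$ be compactly supported with $U+w\ge0$. By the fractional Hardy inequality \cite{He}, with constant $\Lambda=4^\sigma\Gamma(\frac{n+2\sigma}4)^2/\Gamma(\frac{n-2\sigma}4)^2$,
\begin{align*}
J(U+w)-J(U)&\ge\frac12\int y^a|\nabla w|^2-(1-\gamma)\int_{\{y=0\}}u^{\gamma-2}w^2\\
&\ge d_\sigma\Big(\frac\Lambda2-\frac{(1-\gamma)c_\beta}\gamma\Big)\int_{\{y=0\}}\frac{w^2}{|x|^{2\sigma}} .
\end{align*}
As $n\to\infty$, $\Lambda$ grows like $n^{2\sigma}$ and $c_\beta$ like $n^\sigma$. For $n=3$ and $(\sigma,\gamma)\to(1,1)$, we have $\Lambda\to\frac14$ and $(1-\gamma)c_\beta\to0$. In both cases the right side is eventually non-negative.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:kernel}}\label{ap:kernel}
Let $b=B(\frac12,\sigma+\frac12)$, where $B$ is the Beta function. The substitution $z=\sinh\frac t2$ gives
\[ \kappa=2B(\tfrac12,\sigma+1),\qquad H(\pi)=\frac{\sigma+1/2}\sigma\,\kappa,\qquad k_{1/2}=2b\,s^{-1-2\sigma}. \]
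The ratio $b/\kappa$ equals $2/\pi$ at $\sigma=\frac12$. It decreases in $\sigma$, by log-convexity of $B(\frac12,\cdot)$. On the other hand $\sigma b/\kappa$ increases, because $(\sigma+\frac12)b$ increases and $H(\pi)=2B(\frac12,\sigma)$ decreases. Put $\delta=\max(2\sigma-1,0)$. From \eqref{range} we get
\begin{equation}\label{A1}
4\tau^2b\le\frac2\pi(1-\delta)^2m\kappa,\qquad\tau^2(\sigma+\tfrac12)\le\frac{m^2}4\le\sigma^2 .
\end{equation}

\medskip\noindent\textit{Proof of (K1).} Substituting $\sinh\frac t2=sz$ gives
\[ k_0=2s^{-1-2\sigma}\int(1+z^2)^{-1-\sigma}(1+s^2z^2)^{-1/2}dz\ge\kappa s^{-1-2\sigma}. \]
Next write $D=\cosh^2\frac t2-q$ and expand in powers of $q$. All coefficients are positive, so
\[ \frac{k_0}\kappa\ge1+\frac{(1+\sigma)^2}{\sigma+\frac32}\,q+\frac{(1+\sigma)^2(2+\sigma)^2}{2(\sigma+\frac32)(\sigma+\frac52)}\,q^2 . \]
Both coefficients increase with $\sigma$. For $\sigma\ge\frac25$ the right side is at least $1+q+q^2>0.86(1+2q)$. For $\sigma\le\frac25$ it is at least $1+\frac23q+\frac8{15}q^2>0.7(1+2q)$, and $0.86m<0.7$. In each case the strict inequality holds because the discriminant is negative.

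\medskip\noindent\textit{Proof of (K2).} Integration by parts gives $H=\frac\sigma2\int t\sinh t\,D^{-1-\sigma}dt$. Also $\cosh\tau t-1\le\frac{\tau^2}2t\sinh t$. Integrate this against $D^{-1-\sigma}$, and against the non-negative function $D^{-1-\sigma}-D^{-1-\sigma}|_{\theta=\pi}$. This gives the first two bounds. The third follows from the first and \eqref{A1}. The fourth follows from
\begin{equation}\label{A2}
-\frac{dH}{ds}=2\sigma s\,k_0\le2\sigma s\,k_{1/2}=4\sigma b\,s^{-2\sigma}.
\end{equation}

\medskip\noindent\textit{Proof of (K3).} By (K2), \eqref{A1} and \eqref{A2},
\[ N_0\le\frac2\pi m\kappa\int_s^1(1-\delta)^2x^{-\delta}\,\frac{dx}x . \]
For $|\theta|\ge\frac1{10}$ we have $s>e^{-3}$, and $(1-\delta)^2e^{3\delta}\le\frac{4e}9<1.21$. The function $\log\frac1s=-\frac12\log(1-q)$ is convex in $q$, so it is at most $3.01q$ in this range. Finally, $\frac2\pi\cdot1.21\cdot3.01<2.4$.

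\medskip\noindent\textit{Proof of (K4).} The left side of (K4) equals
\[ \frac{\tau^2}\sigma\cdot\frac{\int_0^\pi|H'(\theta)|\,w(\theta/\omega)\,d\theta+\sigma^2\omega^2H(\pi)/6}{1-\sigma^2\omega^2/6}, \]
where $w(x)=\min(4x,2)$ for $x<1$ and $w(x)=1$ for $x>1$. With $\omega_0=\frac35$, we have $w(\theta/\omega)\le\frac{\omega_0}\omega w(\theta/\omega_0)$ for $\omega\le\omega_0$. So it suffices to bound this expression by $3m\kappa$ when $\omega=\frac35$.

For $\theta<\frac35$ put $x=\theta/2$. Then $s^{-2\sigma}ds\le x^{-2\sigma}dx$, because $\cos x\le(\sin x/x)^2$. By \eqref{A2}, the integral is at most $4\sigma b\,I$, where
\[ I=\frac{0.15^{\,1-2\sigma}}{1-\sigma}+2\int_{0.15}^{0.3}x^{-2\sigma}dx+\int_{\sin0.3}^1x^{-2\sigma}dx . \]
By \eqref{A1}, the whole expression is at most
\begin{equation}\label{A3}
m\kappa\;\frac{\frac2\pi(1-\delta)^2I+0.015}{1-0.06\,\sigma^2}.
\end{equation}

We claim that $(1-\delta)^2I\le4.606-0.5\delta$. The quantity $I$ increases with $\sigma$, and at $\sigma=\frac12$ it equals $2+2\log2-\log\sin0.3<4.606$. This settles $\sigma\le\frac12$. For $\sigma>\frac12$, put $l=\log\frac1x$. Then
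\[ (1-\delta)^2I=2(1-\delta)e^{\delta\log(20/3)}+(1-\delta)\int(1-\delta)e^{\delta l}\,d\varpi(l), \]
where $\varpi$ is the sum of $2\,dl$ on $[\log\frac{10}3,\log\frac{20}3]$ and $dl$ on $[0,-\log\sin0.3]$. This measure has mass less than $2.606$, and $\int(l-1)\,d\varpi<0.29$. For $0\le l\le2$, the function $(1-\delta)e^{\delta l}$ is concave on $0\le\delta\le1$, so it is at most $1+(l-1)\delta$. Since $\log\frac{20}3<1.9$,
\[ (1-\delta)^2I\le2+1.8\,\delta+(1-\delta)(2.606+0.29\,\delta)\le4.606-0.5\,\delta . \]
Finally, $1-0.06\sigma^2\ge0.985-0.045\delta$. So \eqref{A3} is at most
\[ m\kappa\,\frac{2.948-0.31\,\delta}{0.985-0.045\,\delta}<3m\kappa . \]
This proves (K4). \qed

\end{document}
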